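# Cartan decompositions and optimal transport on flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godoy and Salvai determined when the Cartan decomposition of a conformal or projective map of the sphere is its polar factorization in the sense of optimal transport. We solve this problem for every flag manifold of every noncompact simple Lie group, with each of its natural metrics. Whenever the two factorizations agree, one explicit formula gives the transport potential. We also show that they always agree for a canonical logarithmic cost. For the quadratic cost, conformal spheres are the only flag manifolds on which they always agree.

## 1. Introduction

Let $M$ be a compact connected Riemannian manifold. A map $T$ is *optimal* for a cost if $(\mathrm{id},T)_\#\mathrm{vol}$ minimizes the total cost among all couplings of $\mathrm{vol}$ and $T_\#\mathrm{vol}$. Unless stated otherwise, the cost is $c=d^2/2$. By McCann's theorem [11], every diffeomorphism of $M$ factors, uniquely almost everywhere, as $T\circ U$ with $T$ optimal and $U$ volume preserving.

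Suppose a simple Lie group $G$ acts on $M$, and a maximal compact subgroup $K$ acts by isometries. Each $g\in G$ has a Cartan decomposition $g=e^Hk$. This is McCann's factorization exactly when $e^H$ is optimal.

### Previous results

Godoy and Salvai [6] proved two results on $S^n$.

* For the conformal group, $e^H$ is always optimal.
* For $P$ positive definite, the projective map $x\mapsto Px/|Px|$ is optimal if and only if $P$ has at most two distinct eigenvalues.

To my knowledge these are still the best results on this question. Later work treats related problems. Taşkesen [15] gives sufficient conditions for a group element to be optimal, including a criterion based on Cartan decompositions for the Euclidean quadratic cost. Takatsu [14] constructs rotationally symmetric optimal maps on spheres. Nguyen [12] proves that normalized linear maps of spheres are optimal for the Gromov–Wasserstein problem.

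### Setting

Let $G$ be a connected noncompact Lie group with finite centre and simple Lie algebra $\mathfrak g$. Complex groups are included, viewed as real groups. Let $\theta$ be a Cartan involution, with decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. Put
$$X^*=-\theta X,\qquad g^*=\theta(g)^{-1},\qquad \langle X,Y\rangle=\mathrm{Killing}(X,Y^*).$$
Fix a maximal abelian subspace $\mathfrak a\subset\mathfrak p$. Let $\Sigma\subset\mathfrak a^*\cong\mathfrak a$ be the restricted root system and $W$ its Weyl group.

For $0\ne\Lambda\in\mathfrak p$, let $M_\Lambda=\mathrm{Ad}(K)\Lambda$. For $x\in M_\Lambda$, let $\mathfrak n_x$ and $\mathfrak q_x$ be the sums of the eigenspaces of $\mathrm{ad}\,x$ with negative and nonnegative eigenvalues, respectively. Let $Q_x$ be the normalizer of $\mathfrak q_x$ in $G$. The action of $K$ extends to an action $(g,x)\mapsto g\cdot x$ of $G$ with stabilizers $Q_x$. Every *flag manifold* of $G$, meaning a quotient by a proper parabolic subgroup, arises in this way.

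Identify $T_xM_\Lambda=\mathfrak g/\mathfrak q_x$ with $\mathfrak n_x$. The *natural metric* is
$$(Z,Z')_x=\langle S_xZ,Z'\rangle,\qquad S_x=-\mathrm{ad}\,x|_{\mathfrak n_x}.$$
This is the metric of Duistermaat, Kolk and Varadarajan [4]; see also [5]. As $\Lambda$ varies, the natural metrics include the standard metrics of symmetric R-spaces and all invariant Kähler metrics on complex flag manifolds. They are exactly the $K$-invariant metrics for which all the flows $e^{tH}$, $H\in\mathfrak p$, are gradient flows (Lemma 9).

Call $X\in\mathfrak p$ *of Euler type* if $\mathrm{ad}\,X$ has exactly three distinct eigenvalues. We use the usual coordinates
$$B_r=\{\pm e_i,\ \pm e_i\pm e_j\},\qquad C_r=\{\pm2e_i,\ \pm e_i\pm e_j\}\qquad(r\ge2).$$

### New results

**Theorem 1.** *Let $0\neq H\in\mathfrak p$. The map $e^H$ is optimal on $M_\Lambda$ if and only if $H$ is of Euler type and one of the following holds:*

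* *(a) $\Lambda$ is of Euler type;*
* *(b) $\Sigma=B_r$ and $\Lambda$ is $K$-conjugate to a multiple of $e_1+\dots+e_r$;*
* *(c) $\Sigma=C_r$ and $\Lambda$ is $K$-conjugate to a multiple of $e_1$.*

*In these cases write $H=\tau E$, where $\tau>0$ and $\mathrm{ad}\,E$ has eigenvalues $0,\pm1$. Then $e^H\cdot x=\mathrm{Exp}_x(\mathrm{grad}\,\varphi_\tau)$, where*
$$\varphi_\tau(x)=\frac12\int_0^\tau\frac{\sigma_t(x)}{\sinh t}\,dt,\qquad \sigma_t(x)=\int_0^t\langle E,e^{sE}\cdot x\rangle\,ds. \tag{1}$$
*The same criterion holds on every finite connected Riemannian cover of $M_\Lambda$, for the time-one map of the lifted flow.*

**Theorem 2.** *Every $M_\Lambda$ carries an explicit symmetric $K$-invariant cost $\ell\colon M_\Lambda\times M_\Lambda\to[0,\infty]$, with $\ell=d^2/2+O(d^4)$ near the diagonal, for which every $e^H$, $H\in\mathfrak p$, induces the unique optimal coupling.*

**Theorem 3.**

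*(i) Give a flag manifold of $G$ any $K$-invariant Riemannian metric. Then all the maps $e^H$, $H\in\mathfrak p$, are optimal if and only if the manifold is a round $S^n$ and $\mathfrak g\cong\mathfrak{so}(n+1,1)$ acts conformally.*

*(ii) Let $P$ be positive definite with at least three distinct eigenvalues, and let $T(x)=Px/|Px|$ on $S^n$. Let $f$ be continuous on $[0,\pi]$ and $C^2$ on $(0,\pi)$. If $T$ is optimal for the cost $f(d)$, then there are constants $a,b$ such that $f(t)=b-a\log\cos t$ for $0\le t\le\max_x d(x,Tx)$.*

In particular, the map in (ii) is not optimal for any cost $d^p$ with $p>0$.

The table lists special cases of Theorem 1. The first two rows are the two theorems of [6]. In the rows involving $Y$, we write $H=\begin{pmatrix}0&Y^*\\ Y&0\end{pmatrix}$.

| Manifold | Group | $e^H$ is optimal exactly when |
|---|---|---|
| $S^n$ | $SO_0(n+1,1)$ | always |
| $S^n$, covering $\mathbb{RP}^n$ | $SL(n+1,\mathbb R)$ | $H$ has at most two eigenvalues |
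| Grassmannians in $\mathbb F^n$, $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ | $SL(n,\mathbb F)$ | $H$ has at most two eigenvalues |
| all other manifolds of flags in $\mathbb F^n$ | $SL(n,\mathbb F)$ | $H=0$ |
| $U(n)$ | $SU(n,n)$ | $Y^*Y$ is scalar |
| $SO(n)$, $n\ge3$ | $SO_0(n,n)$ | $Y^*Y$ is scalar or $\operatorname{rank}Y\le1$ |
| Stiefel manifold $V_p(\mathbb R^q)$, $2\le p<q$ | $SO_0(p,q)$ | $\operatorname{rank}Y\le1$ |
| any flag manifold | $\Sigma=BC_r,\,G_2,\,F_4,\,E_8$ | $H=0$ |

We do not compute McCann's factorization when it differs from the Cartan decomposition. In particular, the question in [6] about $\mathrm{diag}(1,2,3)$ remains open for the quadratic cost.

The non-optimality proof in [6] uses the explicit distance function of the sphere, and no such formula is available in general. We instead prove Theorem 2 first. We then find the quartic term of $\ell-c$ from the identity $|d_1c|^2=2c$, where $d_1$ denotes the differential in the first variable. At the fixed points of $e^H$, this term yields a condition on pairs of roots, which turns out to be sufficient as well.

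We use the standard structure theory of real semisimple groups, as in [10, Chapters II, VI and VII].

## 2. A transport lemma

Both parts of this lemma are known in substance; see [3] for (i) and [9] for (ii).

**Lemma 4.** *Let $T$ be a diffeomorphism of a compact connected Riemannian manifold.*

*(i) If $T=\mathrm{Exp}(\mathrm{grad}\,\varphi)$ with $\varphi$ smooth, then $T$ is optimal.*

*(ii) If $T$ is optimal for a continuous cost $c'$, then the one-form $x\mapsto d_1c'(x,Tx)$ is exact on the open set of points $x$ such that $c'$ is $C^1$ near $(x,Tx)$.*

*Proof.* (i) Given $y$, let $x$ minimize $\varphi+c(\cdot,y)$. Let $v$ be the initial velocity of a minimizing geodesic from $x$ to $y$, parametrized on $[0,1]$. The first variation formula gives
$$c(\mathrm{Exp}_xw,y)\le c(x,y)-(v,w)_x+o(|w|).$$
Minimality forces $v=\mathrm{grad}\,\varphi(x)$, so $x=T^{-1}y$. Thus
$$\varphi(x')+c(x',y)\ge\varphi(T^{-1}y)+c(T^{-1}y,y)\qquad\text{for all }x',y.$$
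Integrating against any coupling proves optimality.

(ii) Kantorovich duality [16, Theorem 5.10] gives a continuous $\varphi$ with $\varphi(x')+c'(x',Tx)\ge\varphi(x)+c'(x,Tx)$ for all $x,x'$. Hence
$$c'(x,Tx)-c'(x',Tx)\le\varphi(x')-\varphi(x)\le c'(x,Tx')-c'(x',Tx').$$
So $d\varphi=-d_1c'(x,Tx)$ on the stated set. ∎

## 3. The logarithmic cost

Write $M=M_\Lambda$. The adjoint of $\mathrm{ad}\,X$ is $\mathrm{ad}\,X^*$. For root vectors $A\in\mathfrak g_{-\alpha}$ and $B\in\mathfrak g_{-\beta}$,
$$[A^*,A]=|A|^2\alpha,\qquad |[A^*,B]|^2=|[A,B]|^2+\langle\alpha,\beta\rangle|A|^2|B|^2. \tag{2}$$
The second identity follows from the first by evaluating $\langle[\mathrm{ad}A^*,\mathrm{ad}A]B,B\rangle$.

The tangent vector $Z\in\mathfrak n_x$, viewed in $\mathfrak p$, is $[Z-Z^*,x]=S_xZ+(S_xZ)^*$. Therefore the generator $X_H$ of the flow $e^{tH}$ satisfies
$$\mathrm{grad}\,\langle H,\cdot\rangle=2X_H. \tag{3}$$

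By the Langlands decomposition, there is a unique character $\chi_x\colon Q_x\to\mathbb R_{>0}$ with differential $\langle x,\cdot\rangle$. Since $G=KQ_x$, we can define the Iwasawa cocycle by $\sigma(kq,x)=\log\chi_x(q)$ for $k\in K$, $q\in Q_x$. It satisfies
$$\sigma(g_1g_2,x)=\sigma(g_1,g_2\cdot x)+\sigma(g_2,x),\qquad \tfrac{d}{dt}\big|_0\sigma(e^{tX},x)=\langle X,x\rangle.$$
In particular, the function in (1) is $\sigma_t=\sigma(e^{tE},\cdot)$. Applying the cocycle identity to $ge^{tZ}=e^{t\mathrm{Ad}(g)Z}g$ gives
$$d\sigma(g,\cdot)_x(Z)=\langle Z,\mathrm{Ad}(g^*)(g\cdot x)-x\rangle\qquad(Z\in\mathfrak n_x). \tag{4}$$

On the open Bruhat cell $\exp(\mathfrak n_x)Q_x=Q_x^*Q_x$, define the smooth function $\Phi_x(e^Zq)=\chi_x(q)$. Set $\Phi_x=0$ elsewhere on $G$. On the Levi subgroup $Q_x\cap Q_x^*$ we have $\chi_x(l^*)=\chi_x(l)$. It follows that, for $q_1,q_2\in Q_x$,
$$\Phi_x(q_1^*gq_2)=\chi_x(q_1)\Phi_x(g)\chi_x(q_2),\qquad\Phi_x(g^*)=\Phi_x(g),\qquad\Phi_x(g^*g)=e^{2\sigma(g,x)}. \tag{5}$$

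Define
$$\ell(x,g\cdot x)=\sigma(g,x)-\log\Phi_x(g).$$
This is well defined, $K$-invariant, and smooth on the open set where it is finite. That set contains the diagonal. The cost is symmetric because $\Phi_x(k)=\Phi_x(k^{-1})$ for $k\in K$.

On $\mathbb{RP}^n$, after rescaling, $\ell=-\log\cos d$. This is the cost used by Oliker [13] and Bertrand [1] for Alexandrov's curvature problem. On complex flag manifolds, $\ell$ is a multiple of Calabi's diastasis [2].

**Proof of Theorem 2.** We first show that
$$\ell(x,g\cdot y)-\sigma(g,y)=\ell(g^*\cdot x,y)-\sigma(g^*,x). \tag{6}$$
Write $g^*=kq$ with $k\in K$, $q\in Q_x$, and write $y=kk'\cdot x$ with $k'\in K$. The left side is $-\log\Phi_x(q^*k')$. The right side is $-\log\Phi_x(k')-\log\chi_x(q)$. These agree by (5).

Next take $g=e^{tx}$ in (6). This gives
$$\ell(x,y)=\ell(x,e^{tx}\cdot y)+\int_0^t\big(|x|^2-\langle x,e^{sx}\cdot y\rangle\big)\,ds.$$
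If $\ell(x,y)$ is finite, then $y=e^Z\cdot x$ with $Z\in\mathfrak n_x$, and $e^{tx}\cdot y=\exp(e^{-tS_x}Z)\cdot x\to x$ as $t\to\infty$. All points of $M$ have the same norm, so
$$\ell(x,y)=\frac12\int_0^\infty|x-e^{sx}\cdot y|^2\,ds.$$
Thus $\ell\ge0$, with equality only on the diagonal.

Now put $p=e^{H/2}$. By (6),
$$\ell(x,e^H\cdot y)+\sigma(p,x)-\sigma(p,p\cdot y)=\ell(p\cdot x,p\cdot y)\ge0, \tag{7}$$
with equality exactly when $x=y$. The integrals of the two $\sigma$-terms against a coupling depend only on its marginals. Hence $e^H$ induces the unique optimal coupling.

It remains to compare $\ell$ with $c$. For $Z\in\mathfrak n_x$, (6) gives
$$\ell(z,e^Z\cdot x)=\ell(e^{Z^*}\cdot z,x)-\sigma(e^{Z^*},z)+\sigma(e^Z,x).$$
Since $e^{Z^*}$ fixes $x$, the first term on the right has a minimum at $z=x$. By (4),
$$d_1\ell(x,e^Z\cdot x)=-\langle Y,\cdot\rangle,\qquad Y=e^{\mathrm{ad}Z}x-x=S_xZ+O(|Z|^2)\in\mathfrak n_x. \tag{8}$$
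So $\ell-c$ vanishes to third order on the diagonal. Its cubic term changes sign when the two points are exchanged, whereas $\ell-c$ is symmetric. Hence $\ell-c=O(d^4)$. ∎

Differentiating (7) in $x$ at $x=y$ shows that
$$\text{the one-form }\ x\mapsto d_1\ell(x,e^H\cdot x)\ \text{ is exact.} \tag{9}$$

## 4. Necessity in Theorem 1

By $K$-invariance we may assume $H,\Lambda\in\mathfrak a$.

### 4.1 A condition on pairs of roots

Fix $x\in W\Lambda$, write $S=S_x$, and use the chart $Z\mapsto e^Z\cdot x$ on $\mathfrak n_x$. In this chart,
$$(\ell-c)(Z,Z')=R_Z(Z'-Z)+O(|Z'-Z|^5),$$
where $R_Z$ is a quartic form depending smoothly on $Z$. Put $R=R_0$. Then
$$d_1(\ell-c)(Z,Z')=-dR(Z'-Z)+O\big((|Z|+|Z'|)^4\big), \tag{10}$$
where $dR(U)$ is the differential of $R$ at $U$.

At $(0,Z)$ we have $|d_1c|^2=2c$ and $\mathrm{grad}_1c=-Z+O(|Z|^2)$. By (10) and Euler's identity,
$$|d_1\ell|^2=2c+8R(Z)+O(|Z|^5)=2\ell+6R(Z)+O(|Z|^5).$$
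Using (8), we obtain
$$6R(Z)=\langle S^{-1}Y,Y\rangle-2\sigma(e^Z,x)+O(|Z|^5). \tag{11}$$

The next computation uses a version of the Shapovalov form. For complex groups, the result is analogous to Itoh's curvature formulas [8].

**Lemma 5.** *Let $\alpha\ne\beta$ be roots with $a=\alpha(x)>0$ and $b=\beta(x)>0$. Let $A\in\mathfrak g_{-\alpha}$ and $B\in\mathfrak g_{-\beta}$, and put $C=[A,B]$, $D=[A^*,B]$. The coefficient of $u^2v^2$ in $6R(uA+vB)$ is*
$$\kappa=\min(a,b)\,|D|^2-\frac{ab}{a+b}\,|C|^2.$$

*Proof.* Put $Z=uA+vB$. In both $Y$ and $e^Z$, the coefficient of $u^iv^j$ has $\mathfrak a$-weight $-i\alpha-j\beta$. Since $\alpha\ne\pm\beta$, the bidegrees $(i,j)$ and $(2-i,2-j)$ have the same weight only when $i=j=1$.

The coefficient of $uv$ in $Y$ is $(b-a)C/2$. Hence the coefficient of $u^2v^2$ in $\langle S^{-1}Y,Y\rangle$ is
$$\frac{(b-a)^2}{4(a+b)}|C|^2. \tag{12}$$

To expand $e^{2\sigma(e^Z,x)}=\Phi_x(e^{Z^*}e^Z)$, define a linear functional on the enveloping algebra by
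$$\varepsilon(X_1\cdots X_k)=\partial_{t_1}\cdots\partial_{t_k}\big|_0\,\Phi_x(e^{t_1X_1}\cdots e^{t_kX_k}).$$
Extend $*$ to an anti-automorphism, and put $(U|U')=\varepsilon(U^*U')$. By (5), this bilinear form is symmetric, and
$$(U|U'X)=\langle x,X\rangle(U|U')\qquad(X\in\mathfrak q_x). \tag{13}$$
Consequently elements of different $\mathfrak a$-weights are orthogonal. Also, for $Z_1,Z_2\in\mathfrak n_x$,
$$(Z_1|Z_2)=\langle x,[Z_1^*,Z_2]\rangle=\langle SZ_1,Z_2\rangle.$$

The Taylor series of $\Phi_x(e^{Z^*}e^Z)$ is $(e^Z|e^Z)$. It begins $1+a|A|^2u^2+b|B|^2v^2$, followed by terms of degree at least three. Taking the logarithm, the coefficient of $u^2v^2$ in $2\sigma(e^Z,x)$ is
$$\tfrac14(AB+BA|AB+BA)-ab|A|^2|B|^2=\tfrac12(AB|AB)+\tfrac12(BA|BA)-\tfrac{a+b}4|C|^2-ab|A|^2|B|^2. \tag{14}$$

We have $A^*A=|A|^2\alpha+AA^*$ and $A^*B=D+BA^*$. By (13),
$$(AB|AB)=(a-\langle\alpha,\beta\rangle)\,b\,|A|^2|B|^2+(D|D).$$
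If $b>a$, then $D\in\mathfrak n_x$ and $(D|D)=(b-a)|D|^2$. If $b\le a$, then $D\in\mathfrak q_x$ and $\langle x,D\rangle=0$, so $(D|D)=0$. The formula for $(BA|BA)$ follows by exchanging $A$ and $B$. Hence (14) equals
$$-\tfrac{a+b}2\langle\alpha,\beta\rangle|A|^2|B|^2+\tfrac{|a-b|}2|D|^2-\tfrac{a+b}4|C|^2=-\min(a,b)|D|^2+\tfrac{a+b}4|C|^2,$$
where we used (2). Subtract this from (12) and apply (11). ∎

**Proposition 6.** *Suppose $e^H$ is optimal on $M$ or on a finite cover. Let $x\in W\Lambda$ and $H'\in WH$. Let $\alpha\neq\beta$ be roots that are positive on $x$. Assume either that $\langle\alpha,\beta\rangle>0$, or that $\langle\alpha,\beta\rangle<0$ and $\alpha-\beta\notin\Sigma$. Then*
$$\alpha(H')\,\beta(H')\,\big(\alpha(H')-\beta(H')\big)=0.$$

*Proof.* Applying an element of $W$ to $x,H',\alpha,\beta$, we may assume $H'=H$. Then $e^H$ fixes $x$, and in our chart it is the linear map $Z\mapsto Z+NZ$, where $N=e^{\mathrm{ad}H}-1$.

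By Lemma 4(ii) and (9), the one-form $d_1(\ell-c)(Z,Z+NZ)$ is closed near $0$. This statement is local at a zero of $X_H$, so it also follows from optimality on a cover. By (10), the cubic Taylor term of this form is $-dR(NZ)$, which is therefore closed.

Choose nonzero $A,B$ as in Lemma 5, and put
$$\rho(u,v)=6R(uA+vB),\qquad n_1=e^{-\alpha(H)}-1,\qquad n_2=e^{-\beta(H)}-1.$$
Restricting to the plane spanned by $A$ and $B$, the form
$$\rho_u(n_1u,n_2v)\,du+\rho_v(n_1u,n_2v)\,dv$$
is closed. Thus $(n_1-n_2)\rho_{uv}(n_1u,n_2v)=0$. The coefficient of $uv$ gives $n_1n_2(n_1-n_2)\kappa=0$.

It remains to see that $\kappa\neq0$. If $\langle\alpha,\beta\rangle>0$, then $|D|>|C|$ by (2). Since $\min(a,b)>ab/(a+b)$, we get $\kappa>0$. In the other case $D=0$, and $C\neq0$ by (2), so $\kappa<0$. ∎

### 4.2 The classification

**Lemma 7.** *If $0\ne X\in\mathfrak a$ is not of Euler type, there are roots $\gamma$, $\delta$ and $\mu=\gamma+\delta$ with $\gamma(X),\delta(X)>0$ and $\langle\gamma,\mu\rangle,\langle\delta,\mu\rangle>0$.*

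*Proof.* Choose positive roots so that $X$ is dominant, and let $\mu$ be the highest root. Put
$$\Gamma=\{\gamma\in\Sigma\setminus\{\mu\}:\langle\gamma,\mu\rangle>0\}.$$
The root $\mu$ is dominant and has maximal length. So each $\gamma\in\Gamma$ is positive, satisfies $2\langle\gamma,\mu\rangle=|\mu|^2$, and has $\mu-\gamma\in\Gamma$. If the conclusion fails, then $\gamma(X)\in\{0,\mu(X)\}$ for all $\gamma\in\Gamma$.

Let $\eta$ be a root orthogonal to $\mu$ but not to some $\gamma\in\Gamma$. Then $\gamma+\eta$ or $\gamma-\eta$ lies in $\Gamma$, so $\eta$ is a difference of two elements of $\Gamma$. Thus every root lies in the span of $\Gamma\cup\{\mu\}$ or is orthogonal to it. Irreducibility of $\Sigma$ excludes the second possibility.

Every root is therefore $\pm\mu$, an element of $\pm\Gamma$, or a difference of two elements of $\Gamma$. All root values on $X$ then lie in $\{0,\pm\mu(X)\}$, a contradiction. ∎

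Assume now that $e^H$ is optimal, on $M$ or on a finite cover.

**Step 1: $H$ is of Euler type.** Otherwise apply Lemma 7 to $H$. Since $W\Lambda$ spans $\mathfrak a$ and is stable under reflection in $\mu$, some $x\in W\Lambda$ has $\mu(x)>0$. One of $\gamma,\delta$, say $\gamma$, is then positive on $x$. As $\mu(H)>\gamma(H)>0$, the pair $\mu,\gamma$ contradicts Proposition 6.

So $\mathrm{ad}H$ has eigenvalues $0,\pm\tau$ with $\tau>0$. Taking $H$ dominant, we see that exactly one simple root is nonzero on $H$, and that it has coefficient $1$ in the highest root. This excludes $BC_r,G_2,F_4,E_8$. It also shows that $H$ is conjugate to a multiple of $e_1$ in type $B_r$, and to a multiple of $\sum e_i$ in type $C_r$.

No root takes the value $2\tau$ on $WH$. Hence Proposition 6 forbids any $x\in W\Lambda$, $H'\in WH$ and roots $\alpha,\beta$ with
$$\langle\alpha,\beta\rangle<0,\qquad\alpha(x)>0,\quad\beta(x)>0,\qquad\alpha(H')=-\beta(H')\neq0. \tag{15}$$

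**Step 2: types $A$, $D$, $E$.** Suppose $\Lambda$ is not of Euler type, and apply Lemma 7 to $\Lambda$. The roots $\gamma,\delta$ form a base of an $A_2$ subsystem. Choose $H'\in WH$ not orthogonal to this subsystem. The values of $\gamma,\delta,-\mu$ on $H'$ sum to zero, so they are $\tau,-\tau,0$ in some order.

The rotations in the Weyl group of $A_2$ permute these three roots cyclically. We may therefore assume $\mu(H')=0$. Then (15) holds for $x=\Lambda$ and the pair $\gamma,\delta$, a contradiction. So (a) holds.

**Step 3: types $B_r$ and $C_r$.** Here $W$ consists of all signed permutations. Suppose $\Lambda$ is conjugate to no multiple of $e_1$ or of $\sum e_i$. Then one of the following occurs:

* (I) two nonzero coordinates of $\Lambda$ have different absolute values;
* (II) $\Lambda$ has a zero coordinate and two nonzero coordinates.

In each case the table exhibits the forbidden configuration (15).

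| Case | Direction of $H'$ | $x\in W\Lambda$ | $\alpha$ | $\beta$ |
|---|---|---|---|---|
| $B_r$, I | $e_1$ | $x_2>x_1>0$ | $e_1$ | $e_2-e_1$ |
| $B_r$, II | $e_1$ | $x_1=0$; $x_2,x_3>0$ | $e_1+e_2$ | $e_3-e_1$ |
| $C_r$, I | $\sum e_i$ | $-x_2>x_1>0$ | $2e_1$ | $-e_1-e_2$ |
| $C_r$, II | $\sum e_i$ | $x_2>x_1=0>x_3$ | $e_1+e_2$ | $-e_1-e_3$ |

Thus $\Lambda$ is conjugate to a multiple of $e_1$ or of $\sum e_i$, and one of (a), (b), (c) holds. This proves necessity.

## 5. Sufficiency in Theorem 1

Let $H=\tau E\in\mathfrak a$ and assume (a), (b) or (c). The function $\varphi_\tau$ is smooth because $\sigma_0=0$. We shall prove that
$$e^{\tau E}\cdot x=\mathrm{Exp}_x(\mathrm{grad}\,\varphi_\tau)\qquad(x\in M,\ \tau\ge0). \tag{16}$$
Lemma 4(i) then gives optimality. On a finite cover, the lifted identity follows by unique lifting of paths in $\tau$, and Lemma 4(i) applies again.

### 5.1 A normal form

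Let $\mathfrak u$ be the $(-1)$-eigenspace of $\mathrm{ad}E$. It is abelian. For $\mathfrak b\subset\mathfrak a$, let $K_{\mathfrak b}$ be the centralizer of $\mathfrak b$ in $K$. The next lemma is a variant of Harish-Chandra's construction of strongly orthogonal roots.

**Lemma 8.** *Let $\mathfrak b\subset\mathfrak a$ be a subspace containing $E$, and let $V\subset\mathfrak u$ be a joint eigenspace of $\mathrm{ad}\,\mathfrak b$. Every $Z\in V$ is $K_{\mathfrak b}$-conjugate to a sum of root vectors whose roots are pairwise orthogonal.*

*Proof.* We use induction on $\dim V$ and may assume $Z\neq0$. Write $Z_\beta$ for the component of $Z$ in $\mathfrak g_{-\beta}$. Call $\beta$ *active* if this component is not identically zero on the $K_{\mathfrak b}$-orbit of $Z$. Let $\alpha$ be a longest active root, and move $Z$ within its orbit to maximize $|Z_\alpha|$.

Let $\beta\neq\alpha$ be active, and put $D=[Z_\alpha^*,Z_\beta]$. Then $D-D^*$ lies in the Lie algebra of $K_{\mathfrak b}$. The vector $2\alpha-\beta$ is longer than $\alpha$, so it is not an active root. Maximality therefore gives
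$$0=\langle[D-D^*,Z],Z_\alpha\rangle=-\langle[D^*,Z_\beta],Z_\alpha\rangle=|D|^2.$$
Since $[Z_\alpha,Z_\beta]=0$, (2) shows that $Z_\beta=0$ unless $\beta\perp\alpha$.

Thus $Z=Z_\alpha+Z'$ with $Z'\in V\cap\ker\mathrm{ad}\,\alpha$. If nonzero, this space is a joint eigenspace of $\mathfrak b'=\mathfrak b+\mathbb R\alpha$ of smaller dimension than $V$. By induction, some $k\in K_{\mathfrak b'}$ puts $Z'$ in the required form, with roots orthogonal to $\alpha$.

The components of $\mathrm{Ad}(k)Z_\alpha$ belong to active roots $\beta$ with $\langle\alpha,\beta\rangle=|\alpha|^2$. As $\alpha$ is longest, this forces $\beta=\alpha$. ∎

Choose $o\in W\Lambda$ in the same closed Weyl chamber as $E$, and put
$$V=\mathfrak u\cap\mathfrak n_o,\qquad\mathfrak b=\operatorname{span}(E,o).$$
We claim that $K_E\exp(V)\cdot o$ is dense in $M$.

Let $L$ be the identity component of the centralizer of $E$ in $G$. The negative maximal unipotent subgroup is contained in $\exp(\mathfrak u)L$, and its orbit through $o$ is dense by the Bruhat decomposition. The Iwasawa decomposition of $L$ gives $L\cdot o\subset K_E\cdot o$, and $K_E$ normalizes $\mathfrak u$. Finally, $\exp(\mathfrak u)\cdot o=\exp(V)\cdot o$, because $\mathfrak u=V\oplus(\mathfrak u\cap\mathfrak q_o)$ is abelian. This proves the claim.

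Both sides of (16) are continuous and $K_E$-equivariant. So it suffices to treat $x=e^Z\cdot o$ with $0\ne Z\in V$, taking $Z$ up to $K_{\mathfrak b}$-conjugacy. For such $x$,
$$e^{tE}\cdot x=\exp(e^{-t}Z)\cdot o,\qquad \sigma_t(x)=t\langle E,o\rangle+\sigma(\exp(e^{-t}Z),o)-\sigma(e^Z,o). \tag{17}$$

We also need a calculation in one variable. Put
$$\vartheta(s)=\arctan e^{-s},\qquad F(s)=\frac14\int_0^\tau\log\frac{\cosh(s+t)}{\cosh s}\,\frac{dt}{\sinh t}.$$
We have $\vartheta'(s)=-\frac12\operatorname{sech}s$ and $\tanh(s+t)-\tanh s=\sinh t\,\operatorname{sech}s\,\operatorname{sech}(s+t)$. Hence
$$\frac{dF}{d\vartheta}=-\frac12\int_0^\tau\operatorname{sech}(s+t)\,dt=\vartheta(s+\tau)-\vartheta(s). \tag{18}$$

### 5.2 Case (a)

Here $S_o$ is a scalar $\lambda>0$, so $V$ is a joint eigenspace of $\mathfrak b$. By Lemma 8 we may assume
$$Z=\sum_iz_iC_i,\qquad z_i=e^{-s_i},\qquad C_i\in\mathfrak g_{-\alpha_i},\qquad|C_i|^2=2/|\alpha_i|^2,$$
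with the $\alpha_i$ pairwise orthogonal. By (2), the triples $C_i^*,[C_i^*,C_i],C_i$ are commuting $\mathfrak{sl}_2$-triples. Put
$$\xi_i=C_i-C_i^*,\qquad m_i=\alpha_i(o)|C_i|^2,\qquad \iota(\vartheta_1,\vartheta_2,\dots)=\exp\Big(\sum_i\vartheta_i\xi_i\Big)\cdot o.$$
The Iwasawa decomposition in $SL(2,\mathbb R)$, lifted to its universal cover, gives
$$e^{zC_i}\in\exp\big((\arctan z)\,\xi_i\big)\,\exp\big(\tfrac12\log(1+z^2)\,[C_i^*,C_i]\big)\,\exp(\mathbb RC_i^*).$$
Thus $x$ is the image under $\iota$ of the point $\vartheta_i=\vartheta(s_i)$, and $\sigma(e^Z,o)=\sum\frac{m_i}2\log(1+z_i^2)$. By (17), the flow is $s_i\mapsto s_i+t$, and
$$\varphi_\tau=\text{const}+\sum_im_iF(s_i) \tag{19}$$
as a function of the $s_i$. We need two further facts.

*The immersion $\iota$ is totally geodesic, with induced metric $\sum m_i\,d\vartheta_i^2$.* The formula for the metric holds at $0$, and therefore everywhere by invariance. In case (a), the natural metric is a constant multiple of the metric induced by $\mathfrak p$. For $U\in\mathfrak n_o$, the orbit $\exp(t(U-U^*))\cdot o$ has initial acceleration $2\lambda[U,U^*]$. This vector commutes with $o$, so it is normal to $M$. The orbit is therefore a geodesic, and $\iota$ sends lines to geodesics.

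*The gradient of $\varphi_\tau$ at $x$ is tangent to $\iota$.* Consider the $*$-stable subalgebra
$$\mathfrak s=\mathfrak a+\sum_i(\mathbb RC_i+\mathbb RC_i^*).$$
It contains $E$, $x$ and $e^{tE}\cdot x$. By (4), $\mathrm{grad}\,\sigma_t(x)$ is obtained by applying $S_x^{-1}$ to the $\mathfrak n_x$-component of an element of $\mathfrak s$. Since $\mathfrak s$ is $\mathrm{ad}\,x$-invariant, the result is an element $U\in\mathfrak s\cap\mathfrak n_x$. It defines the same tangent vector as $U-U^*\in\mathfrak s\cap\mathfrak k=\operatorname{span}(\xi_i)$. Integrating in $t$ proves the assertion.

By (18) and (19), $\mathrm{grad}\,\varphi_\tau$ has components $\vartheta(s_i+\tau)-\vartheta(s_i)$ in the flat coordinates $\vartheta_i$. This proves (16) in case (a).

### 5.3 Cases (b) and (c)

Now $V$ is the sum of two joint eigenspaces of $\mathfrak b$. One is $\bigoplus_{j\ge2}\mathfrak g_{-e_1-e_j}$. The other is $\mathfrak g_{-e_1}$ in case (b), and $\mathfrak g_{-2e_1}$ in case (c). No two of the roots $e_1+e_j$ are orthogonal. By Lemma 8 we may therefore assume
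$$Z=uA+vB,\qquad 0\neq A\in\mathfrak g_{-\alpha},\quad 0\ne B\in\mathfrak g_{-\beta},$$
where $(\alpha,\beta)=(e_1+e_j,\,e_1)$ in case (b) and $(\alpha,\beta)=(2e_1,\,e_1+e_j)$ in case (c). In both cases, the orthogonal projection of $o$ to $\operatorname{span}(\alpha,\beta)$ is $m\alpha/2$, with $m>0$ independent of $j$.

The roots $\alpha,-\beta$ form a base of type $C_2$, and none of $\alpha+\beta$, $2\alpha-\beta$, $\alpha-3\beta$ is a root. After rescaling, the pairs $(A^*,A)$ and $(B,B^*)$ therefore satisfy the Chevalley–Serre relations. By Serre's theorem [7, §18] they define a homomorphism $\mathfrak{sp}(4,\mathbb R)\to\mathfrak g$ taking transposition to $*$.

The standard representation $\mathbb R^4$ has weights $\pm\alpha/2$ and $\pm(\beta-\alpha/2)$. Let $w$ be a unit vector of weight $\alpha/2$. Choose positive roots of $\mathfrak{sp}(4,\mathbb R)$ for which $w$ is a highest weight vector; these roots are nonnegative on $o$. If $e^Z=k\,e^{X}n$ is the corresponding Iwasawa decomposition, then
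$$\sigma(e^Z,o)=\langle o,X\rangle=\tfrac m2\,\alpha(X)=m\log|e^Zw|.$$
Inspection of the weights gives $e^Zw=w+Zw$, with $0\ne Zw\perp w$. Write $|Zw|=e^{-s}$. The same calculation applies to $e^{-t}Z$, so (17) becomes
$$\sigma_t(x)=h_0t+\frac m2\log\frac{\cosh(s+t)}{\cosh s},\qquad h_0=\langle E,o\rangle-\frac m2. \tag{20}$$

Define $h=\frac2m(\langle E,\cdot\rangle-h_0)$ on $M$. Differentiating (20) gives $h(e^{tE}\cdot x)=\tanh(s+t)$. Hence the open set $\Omega=\{|h|<1\}$ is dense. Moreover $X_Eh=1-h^2$ on a dense set, and therefore on all of $M$.

On $\Omega$ put $s=\operatorname{artanh}h$ and $\vartheta=\vartheta(s)$. The flow sends $s$ to $s+t$, so (20) holds throughout $\Omega$, and $\varphi_\tau=\text{const}+mF(s)$ there. By (3),
$$\mathrm{grad}\,h=\frac4mX_E,\qquad|\mathrm{grad}\,h|^2=\frac4m(1-h^2).$$
Since $h=\cos2\vartheta$, the function $\sqrt m\,\vartheta$ has a gradient of unit length. Its gradient lines are therefore geodesics. They are the flow lines of $X_E$, with line element $m\,d\vartheta^2$.

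The vector $\mathrm{grad}\,\varphi_\tau$ is tangent to these geodesics. By (18), its $\vartheta$-component is $\vartheta(s+\tau)-\vartheta(s)$. This proves (16) on $\Omega$, hence on $M$, and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

By (3), every $X_H$ is a gradient for a natural metric. The converse also holds.

**Lemma 9.** *Let $\mathbf g$ be a $K$-invariant metric on $M_\Lambda$ for which every $X_H$, $H\in\mathfrak p$, is a gradient. Then $(M_\Lambda,\mathbf g)$ is $G$-equivariantly isometric to some $M_{\Lambda'}$ with its natural metric.*

*Proof.* Write $2X_H=\mathrm{grad}\,f_H$, with $f_H$ of mean zero. The map $H\mapsto f_H$ is linear and $K$-equivariant. So $f_H(x)=\langle H,\psi(x)\rangle$ for a $K$-equivariant map $\psi\colon M_\Lambda\to\mathfrak p$. Take $\Lambda\in\mathfrak a$ and put $\Lambda'=\psi(\Lambda)$.

If $[H,\Lambda]=0$, then $X_H$ vanishes at $\Lambda$. Hence $\langle H,[\mathfrak k,\Lambda']\rangle=0$, which means $[H,\Lambda']=0$. Taking $H\in\mathfrak a$ gives $\Lambda'\in\mathfrak a$. Taking $H=Z+Z^*$, with $Z\in\mathfrak g_\alpha$ and $\alpha(\Lambda)=0$, gives $\alpha(\Lambda')=0$.

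For $Z,Z'\in\mathfrak n_\Lambda$ and $H=Z'+Z'^*$, we have
$$\mathbf g_\Lambda(Z,Z')=\tfrac12\langle H,[Z-Z^*,\Lambda']\rangle=\langle-[\Lambda',Z],Z'\rangle.$$
Positivity of $\mathbf g$ gives $\alpha(\Lambda')>0$ whenever $\alpha(\Lambda)>0$. Thus $Q_{\Lambda'}=Q_\Lambda$, and $\psi$ is the required isometry. ∎

**Proof of (i).** Suppose every $e^H$ is optimal for the metric $\mathbf g$. For small $t$, Lemma 4(ii) shows that $-t^{-1}d_1c(x,e^{tH}\cdot x)$ is exact on all of $M$. As $t\to0$, these forms converge uniformly to $\mathbf g(X_H,\cdot)$, which is therefore exact. By Lemma 9 the metric is natural.

By Theorem 1, every nonzero element of $\mathfrak a$ is of Euler type. A generic element separates the roots, so $\Sigma=\{\pm\alpha\}$. The simple real Lie algebras with this restricted root system are the $\mathfrak{so}(n+1,1)$. Their flag manifolds are the round spheres with the conformal action. The converse is Theorem 1(a). ∎

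**Proof of (ii).** Put $r(x)=d(x,Tx)$. Then $\cos r=\langle Px,x\rangle/|Px|$, so $r<\pi/2$. Where $r>0$, the one-form of Lemma 4(ii) is
$$-\tfrac12\,J(r)\,d\log\langle Px,x\rangle,\qquad J(t)=\frac{f'(t)}{\tan t}.$$
It is closed, so $J'(r)\,dr\wedge d\langle Px,x\rangle=0$.

Since $P$ has at least three distinct eigenvalues, the vectors $x,Px,P^2x$ are linearly independent on a dense subset of $S^n$. There, the differentials on $S^n$ of $\langle Px,x\rangle$ and $|Px|^2$ are independent, so $dr\wedge d\langle Px,x\rangle\neq0$. By continuity, $J'(r)=0$ wherever $r>0$.

The function $r$ vanishes at eigenvectors of $P$, so it takes every value in $(0,\max r]$. Hence $f'(t)=a\tan t$ on this interval for a constant $a$, as claimed. ∎
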